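\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}
\begin{document}

\title[Optimal convergence of discrete uniformizations]{The optimal rate of convergence of discrete uniformizations for genus zero surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo--Wu--Zhu showed that on a Riemannian sphere the discrete uniformization factor of a geodesic triangulation with longest edge $h$ is within $O(h)$ of the smooth one, if the triangulation is uniformly nondegenerate and uniformly Delaunay. We remove both hypotheses and find the optimal rates. For every geodesic triangulation, the discrete uniformization map has error $O(h^2)$, and the conformal factor has error $O(h^2\log(1/s))$ at a vertex whose nearest neighbor is at distance $s$. If the angles are bounded below, the latter error is $O(h^2\log(1/h))$. Examples show that none of the three bounds can be improved.
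\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the approximation of uniformizations by vertex scaling, the discrete conformality of Luo \cite{Luo} and Bobenko--Pinkall--Springborn \cite{BPS}. Convergence was obtained by Gu--Luo--Wu \cite{GLW} for disks and tori, by Wu--Zhu \cite{WZ} for closed surfaces of positive genus, and by Luo--Wu--Zhu \cite{LWZ} for spheres. The last two papers bound the error linearly in the mesh size, for uniformly nondegenerate and uniformly Delaunay triangulations.

More is known for planar lattices. B\"ucking \cite{Bu} proved second order estimates on acute triangular lattices. Luo--Sun--Wu \cite{LSW} studied equilateral approximations of Jordan domains, and Lin--Liu \cite{LL} recently proved convergence for all such approximations, allowing edge flips, without a rate. Here we treat arbitrary geodesic triangulations of a Riemannian sphere and determine the exact order of the error.

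\subsection{Set up and the main theorem}
Let $(M,g)$ be a smooth Riemannian sphere with three marked points $X,Y,Z$. We identify $\hat{\mathbb C}$ with the unit sphere $\mathbb S^2\subset\mathbb R^3$. Let $\phi:(M,e^{2\bar u}g)\to\mathbb S^2$ be the uniformizing isometry which sends $Z,Y,X$ to $0,1,\infty$.

A \emph{geodesic triangulation} $T$ is a simplicial triangulation of $M$ by shortest geodesics. We assume that its vertex set $V$ contains $X,Y,Z$. We write $l$ for the vector of edge lengths and $|\cdot|$ for the maximum norm of a function on vertices or edges, and we put
$$s_i=d_g(i,V\setminus\{i\})\le |l|.$$
The meshes $(T,l)_E$ and $(T,l)_S$ are glued from Euclidean and spherical triangles with these edge lengths. A mesh is \emph{$\epsilon$-regular} if all its angles are at least $\epsilon$ and the two angles opposite any edge sum to at most $\pi-\epsilon$.

We use the standard discrete uniformization, in which edges may be flipped \cite{GLSW,Sp,IPW,LLRZ}. The cone surface $(T,l)_S$ has a Delaunay triangulation $T^0$ with vertex set $V$ \cite{IPW}. Let $l^0$ be its edge lengths and put $\lambda=2\sin(l^0/2)$. Ptolemy's relation extends $\lambda$ to all arcs between vertices \cite{Pe}. By the theorem of Rivin \cite{Ri}, in the form given by Springborn \cite{Sp}, there are a triangulation $T_P$ of $(M,V)$, a vector $u\in\mathbb R^V$ and points $\psi_i\in\mathbb S^2$ such that $T_P$ triangulates the boundary of the convex hull $P$ of these points, and
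\begin{equation}\label{def}
|\psi_i-\psi_j|=e^{(u_i+u_j)/2}\lambda_{ij}\qquad\text{for all edges $ij$ of $T_P$.}
\end{equation}
Here $P$ may be a two-sided polygon. We require $\psi$ to send $Z,Y,X$ to $0,1,\infty$. Then the \emph{discrete uniformization factor} $u$ is unique, and $\psi$ is unique up to complex conjugation.

The main theorem of \cite{LWZ} says that if $(T,l)_S$ is $\epsilon$-regular and $|l|$ is small, then $T_P=T^0=T$ and $|u-\bar u|\le C(\epsilon)|l|$ on $V$. Our result is the following.

\begin{theorem}\label{main}
There are $\delta,C>0$, depending only on $(M,g,X,Y,Z)$, such that for every geodesic triangulation with $|l|\le\delta$,
\begin{enumerate}
\item[(a)] $|\psi_i-\phi(i)|\le C|l|^2$ for all $i\in V$, for one of the two choices of $\psi$, and
\item[(b)] $|u_i-\bar u(i)|\le C|l|^2\log(1/s_i)$ for all $i\in V$.
\end{enumerate}
If all angles of $(T,l)_S$ are at least $\epsilon>0$, then, with $\delta$ and $C$ depending also on $\epsilon$,
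\begin{enumerate}
\item[(c)] $|u_i-\bar u(i)|\le C|l|^2\log(1/|l|)$ for all $i\in V$.
\end{enumerate}
\end{theorem}

\subsection{Optimality and the method}
Each of these bounds is attained.

\begin{theorem}\label{sharp}
(a) There are $(M,g,X,Y,Z)$, constants $\epsilon,c>0$ and $\epsilon$-regular geodesic triangulations with $|l|\to0$ such that
$$\max_i|\psi_i-\phi(i)|\ge c|l|^2\quad\text{and}\quad \max_i|u_i-\bar u(i)|\ge c|l|^2\log(1/|l|).$$

(b) For the round sphere of radius $1/2$ there are $c,C>0$ with the following property. For all small $\ell$ and all $s\in[e^{-c/\ell^2},\ell^C]$, some geodesic triangulation with $\ell\le|l|\le C\ell$ has a vertex $p$ with $s_p=s$ and $|u_p-\bar u(p)|\ge c\,\ell^2\log(1/s)$.
\end{theorem}

\begin{remark}
The choice $s=e^{-c/\ell^2}$ shows that for unrestricted triangulations the factors need not converge uniformly, although the maps do. These examples are not Delaunay, and we do not determine the best dependence on $s_i$ among Delaunay triangulations alone.
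\end{remark}

To prove Theorem \ref{main}, we flatten the mesh on balls of radius $N|l|$. On each ball, a H\"older estimate shows that $\psi$ is almost a M\"obius map. Patching these maps together bounds the oscillation that enters the H\"older estimate. The first step gains a factor $N^{-\alpha}$ and the second loses only $\log N$, so the estimate closes.

Several ingredients come from earlier work. We take the flow that removes curvature linearly, and the projection from a vertex, from \cite{WZ,LWZ}. The plan of bounding a conformal factor by a Schwarz lemma and then deforming through flat metrics is due to He \cite{He} for disk patterns and to Dai--Wu \cite{DW} for vertex scaling on a fixed nondegenerate triangulation. For lattices, Lin--Liu \cite{LL} handle flips by length--area estimates on convex surfaces and by an envelope formula for cone angles, and Section \ref{stereo} uses both ideas. Energy estimates without shape regularity appear in \cite{GJN}, and the level set argument in Section \ref{est} is Stampacchia's. The logarithm in part (c) has a known analogue for linear finite elements \cite{Ha}.

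\subsection{Organization of the paper}
Section \ref{calc} develops calculus on Delaunay surfaces and proves the H\"older estimate. Section \ref{stereo} bounds the conformal factor of a stereographic projection of $P$. Section \ref{est} contains the estimates on geodesic triangulations, the local flattening and the patching. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{proof} and \ref{examples}.

\section{Discrete Calculus on Delaunay Surfaces}\label{calc}

Let $\Sigma$ be a complete hyperbolic surface of finite area with cusp set $V$, decorated by a horocycle at each cusp. We add the cusps to $\Sigma$ as points. Identify the universal cover with the hyperboloid $\mathbb H^2\subset\mathbb R^{2,1}$. Each lift of the horocycle at $i$ corresponds to a future null vector $\xi_i$, and an arc from $i$ to $j$ has $\lambda$-length $\lambda_{ij}=\sqrt{-2\langle\xi_i,\xi_j\rangle}$. We write $ij$ for an edge even when there are loops or multiple edges.

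For an ideal triangulation $T'$ and $v\in\mathbb R^V$, let $[T',v]$ be the function on the future cone which is linear over each triangle and equals $v_i$ at $\xi_i$. We use the following known facts \cite{EP,Pe,Ak,GLSW,Sp}.

\begin{enumerate}
\item[(i)] For $u\in\mathbb R^V$, the boundary of the convex hull of all $e^{u_i}\xi_i$ descends to a closed Euclidean polyhedral surface $S_u$ with vertex set $V$, whose faces are its Delaunay cells. A face of circumradius $R$ lies in a support plane $-\langle n,\cdot\rangle=R$ with $n\in\mathbb H^2$.
\item[(ii)] $T'$ is a Delaunay triangulation of $S_u$ if and only if $[T',e^{-u}]$ is concave, if and only if the lengths $e^{(u_i+u_j)/2}\lambda_{ij}$ make $T'$ a Euclidean Delaunay mesh. Then $S_u$ is the level set $[T',e^{-u}]=1$. Only finitely many such $T'$ occur as $u$ varies.
\item[(iii)] The curvature $K_i(u)$, which is $2\pi$ minus the cone angle of $S_u$ at $i$, is $C^1$ in $u$, and $\partial K/\partial u=-\Delta_u$. Here
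$$(\Delta_uf)_i=\sum_{j\sim i}\eta_{ij}(f_j-f_i),\qquad \eta_{ij}=l^*_{ij}/l_{ij}\ge0,$$
where $l_{ij}$ and $l^*_{ij}$ are the lengths in $S_u$ of a Delaunay edge and of the dual Voronoi edge.
\end{enumerate}

The edges of positive weight form a connected graph. So the maximum principle holds, and the Dirichlet problem for $\Delta_u$ on any $A\subsetneq V$ is uniquely solvable. Integrating (iii) along a segment shows that $u$ is determined by $K|_A$ and $u|_{V\setminus A}$. By the implicit function theorem, a $C^1$ path of these data lifts to a $C^1$ path $u(t)$ for as long as $u(t)$ stays bounded.

Write $d_u$ and $B_u$ for distances and balls in $S_u$, and $\mesh(u)=\max d_u(\cdot,V)$. Let $A_i=A_i(u)=\frac14\sum_jl_{ij}l_{ij}^*$ be the area of the Voronoi cell of $i$. We view $f\in\mathbb R^V$ as a function on $S_u$ which is constant on Voronoi cells. For a set $E$ of edges put
$$\mathcal E(f;E)=\sum_{ij\in E}\eta_{ij}(f_i-f_j)^2,\qquad \|f\|_E=\sum_{ij\in E}l_{ij}^*|f_i-f_j|,$$
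and omit $E$ when it contains all edges. Then $\|f\|=\int\Per\{f>k\}\,dk$. If every edge of $E$ has an endpoint in $I\subset V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|f\|_E^2\le4\,\mathcal E(f;E)\sum_{i\in I}A_i .
\end{equation}

\subsection{Comparison of discrete conformal surfaces}
Define a function and a conformal metric on $\Sigma$ by
$$\rho_u(p)=\min\big(-\langle p,e^{u_i}\xi_i\rangle\big),\qquad\sigma_u=\rho_u\,ds,$$
where the minimum is over all lifts of all cusps and $ds$ is the hyperbolic length element. Clearly $e^{-|u|}\rho_0\le\rho_u\le e^{|u|}\rho_0$. Let $\Omega_i(u)$ be the set where the cusp $i$ attains the minimum.

\begin{lemma}\label{maps}
(a) The radial projection $\pi_u:(\Sigma,\sigma_u)\to S_u$ is $2$-Lipschitz.

(b) There is a $1$-Lipschitz homeomorphism $\iota_u:S_u\to(\Sigma,\sigma_u)$ which takes the Voronoi cell of $i$ to $\Omega_i(u)$ and satisfies $\rho_u\circ\iota_u=d_u(\cdot,V)$. The $\sigma_u$-area of $\Omega_i(u)$ is $\frac23A_i$.
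\end{lemma}
\begin{proof}
We may take $u=0$.

(a) Write $\pi_0(p)=t(p)p$. The induced metric is $t^2ds^2-dt^2$, so it suffices to show that $t\le2\rho_0$. The vector $tp-\xi_i$ is not future timelike, since $tp$ lies on a spacelike support plane of the hull. It is not past timelike, since $\xi_i$ is null. Hence $0\le\langle tp-\xi_i,tp-\xi_i\rangle=-t^2-2t\langle p,\xi_i\rangle$ for all $\xi_i$.

(b) The set $\Omega_i$ is a union of geodesic rays to the cusp. It is bounded by the segments joining the normals of consecutive faces at $\xi_i$. For an edge $ij$ of length $l$, this segment lies on the geodesic
$$p(\tau)=\cosh\tau\,(\xi_i+\xi_j)/l+\sinh\tau\,\nu,$$
where $\nu$ is a unit vector orthogonal to $\xi_i,\xi_j$. On the segment, $\rho_0=\frac l2\cosh\tau$. A face with normal $p(\tau)$ has circumcenter $\rho_0p(\tau)$, at signed distance $\frac l2\sinh\tau$ from the edge. So we can send the point of the Voronoi edge at signed distance $\frac l2\sinh\tau$ to $p(\tau)$. Extend this along rays, matching the distance from $i$ with $\rho_0$.

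Let $(\rho,\theta)$ be polar coordinates on the Voronoi cell, with boundary $\rho=R(\theta)$. The hyperbolic metric is $d\rho^2/\rho^2+\rho^2dx^2$ for a horocyclic coordinate $x$. On the boundary, $R\,dx=d\tau/\cosh\tau=d\theta$. Therefore
$$\iota_0^*\sigma_0^2=d\rho^2+(\rho/R(\theta))^2\rho^2d\theta^2,$$
which gives both the Lipschitz bound and the area.
\end{proof}

\begin{corollary}\label{coarse}
Suppose $\mesh(0)\le h$ and $|u|\le L$. Then, with $C=C(L)$:
\begin{enumerate}
\item[(a)] $\mesh(u)\le Ch$, the homeomorphism $J=\pi_0\iota_u:S_u\to S_0$ is $C$-Lipschitz and fixes $V$, and $C^{-1}d_0\le d_u\le Cd_0$ on $V\times V$;
\item[(b)] for $I\subset V$, the sum $\sum_{I}A_i(u)$ is at most $C$ times the area of the $Ch$-neighborhood of $I$ in $S_0$;
\item[(c)] $\pi_0\pi_u^{-1}$ maps each face of $S_u$ to a set of diameter at most $Ch$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is immediate. If $\Omega_i(u)$ meets $\Omega_j(0)$, then $d_0(i,j)\le Ch$, and this gives (b). Every $p\in\Sigma$ is within $\sigma_0$-distance $h$ of a vertex, so both $\pi_0(p)$ and $\pi_u(p)$ are within $Ch$ of that vertex. With (a), this gives (c).
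\end{proof}

\subsection{The differential of the distance}
The next estimate does not depend on the shapes of the triangles.

\begin{lemma}\label{distance}
Let $u(t)$ be a $C^1$ path, $f=\dot u$, and $a,b\in V$. Then $d_{u(t)}(a,b)$ is locally Lipschitz in $t$, and for almost every $t$
$$\Big|\frac d{dt}d_{u(t)}(a,b)\Big|\le\int_\gamma|f|\,ds+\|f\|_{E}.$$
Here $\gamma$ is a shortest path from $a$ to $b$, and $E$ consists of the edges with an endpoint within $\mesh(u(t))$ of $\gamma$. On a common boundary of cells, $|f|$ means the larger value.
\end{lemma}
\begin{proof}
By (ii), the time interval is covered by finitely many closed sets, on each of which one triangulation is Delaunay. This gives the Lipschitz property. Almost every $t$ is a two-sided accumulation point of one of these sets. At such a time the derivative of the distance, if it exists, is the first variation of the length of $\gamma$ in the fixed triangulation.

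Cut $\gamma$ at the vertices on it, and develop one piece along the real axis. Let $z_0,\dots,z_n$ be the developed centers of the successive Voronoi cells it meets, and let $p_k$ be the point where it passes from cell $k$ to cell $k+1$. In case of ties, use the cells met after an infinitesimal parallel shift. The ends of the piece are $z_0$ and $z_n$. Each $z_kz_{k+1}$ is a Delaunay edge. Let $l_k$, $m_k$, $\omega_k$ be its length, midpoint and angular velocity. Write
$$p_k=m_k+\mathbf i\tau_k\frac{z_{k+1}-z_k}{l_k},\qquad \omega_k^*=\omega_k+\tau_k\frac{f_{k+1}-f_k}{l_k}.$$
Then
\begin{align*}
\dot z_{k+1}-\dot z_k&=\big(\tfrac12(f_k+f_{k+1})+\mathbf i\omega_k\big)(z_{k+1}-z_k)\\
&=f_k(p_k-z_k)+f_{k+1}(z_{k+1}-p_k)+\mathbf i\omega^*_k(z_{k+1}-z_k).
\end{align*}
Take real parts and sum by parts. With $y_k=\operatorname{Im}z_k$, the first variation of the piece is
$$\int f\,ds+\sum_{k=1}^{n-1}y_k(\omega_k^*-\omega_{k-1}^*).$$

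Give the boundary of the cell of $i$ the density $(f_j-f_i)/l_{ij}$ along the side dual to $ij$. In a triangle $ijm$, the angle at $i$ has derivative $\frac12(f_j-f_i)\cot\theta^m+\frac12(f_m-f_i)\cot\theta^j$. This is the signed integral of the density from the midpoint of $ij$ to the circumcenter and on to the midpoint of $im$. Adding these angles, we find that $y_k(\omega^*_k-\omega^*_{k-1})$ equals $|y_k|$ times the integral of the density over the boundary arc which lies behind $[p_{k-1},p_k]$ as seen from $z_k$.

Let $p$ be a point of the Voronoi edge dual to $ij$. The segment $ip$ is a shortest path, so $\gamma$ crosses it at most once. If it does, let $Y_i(p)$ be the distance from $i$ to the line of that crossing, measured in the developed empty disk centered at $p$. Otherwise let $Y_i(p)=0$. The first variation of $\gamma$ is then
$$\int_\gamma f\,ds+\sum_{ij\in E}\frac{f_j-f_i}{l_{ij}}\int\big(Y_i(p)-Y_j(p)\big)\,dp .$$
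A crossing of $ip$ extends within $\gamma$ to a full chord of the empty disk. If the chord separates $j$ from $p$, then $Y_j$ is the distance from $j$ to the same line. If not, it meets the segment $ij$, and $Y_i\le l_{ij}$. In both cases $Y_i\le Y_j+l_{ij}$. By symmetry $|Y_i-Y_j|\le l_{ij}$, and the lemma follows.
\end{proof}

\subsection{A discrete elliptic estimate}
A \emph{flat disk} $D_R\subset S_0$ is a ball about a vertex $a$ which is isometric, as a Riemannian surface, to a Euclidean disk of radius $R$. We write $z$ for its coordinate, with $z_a=0$, and $D_r$ for the concentric disks. Oscillations are taken over vertices.

\begin{proposition}\label{holder}
Suppose $\mesh(0)\le h$ and $D_R\subset S_0$ is a flat disk. Let $|f|\le L$, and $K_i(f)=0$ for all $i\in D_R$. There are $C,\alpha>0$, depending only on $L$, such that
\begin{enumerate}
\item[(a)] $\osc_{D_r}f\le C(r/R)^\alpha\osc_{D_R}f$ for $h\le r\le R$, and
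\item[(b)] $|e^{-f_a}d_f(i,j)-d_0(i,j)|\le CR\osc_{D_R}f$ for $i,j\in D_{R/C}$, if $R\ge Ch$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $R/h$ is large and, doubling $L$, that $f_a=0$. Let $A=V\cap D_{R/2}$. Define $u(t)$ by $K=0$ on $A$ and $u(t)=tf$ off $A$. Then $y=\dot u$ is harmonic on $A$ and equals $f$ off $A$. So $|y|\le|f|$, the path exists on $[0,1]$, and $u(1)=f$. Corollary \ref{coarse} applies at each time. In particular, adjacent vertices have $d_0$-distance at most $Ch$, so $|y|\le\osc_{D_R}f$ on $D_R$.

Fix $t$ and put $\omega(r)=\osc_{D_r}y$. For $Ch\le r\le R/2$, let $\chi$ be a $(5/r)$-Lipschitz function on $S_0$ which is $1$ on $D_{0.6r}$ and $0$ off $D_{0.8r}$. Pairing $\Delta y$ with $\chi^2(y-y_a)$ gives
$$\mathcal E(\chi(y-y_a))=\sum\eta_{ij}(y_i-y_a)(y_j-y_a)(\chi_i-\chi_j)^2\le\frac{C\omega(r)^2}{r^2}\sum_{i\in D_r}A_i .$$
Hence, if $E_r$ is the set of edges with an endpoint in $D_{r/2}$,
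\begin{equation}\label{cacc}
\mathcal E(y;E_r)\le C\omega(r)^2 .
\end{equation}

Let $Ch\le r'\le r/100$, and let $k$ lie strictly between the extreme values of $y$ on $D_{r'}$. By the maximum principle, each of the sets $\{y>k\}$ and $\{y<k\}$ contains a chain of adjacent cells from a vertex in $D_{r'}$ to a vertex outside $A$. So $\partial\{y>k\}$ meets the curve $J^{-1}(\partial D_\tau)$ for every $\tau\in[r',r/4]$. Since $J$ is Lipschitz, the integral of $ds/|z\circ J|$ over the corresponding part of $\partial\{y>k\}$ is at least $C^{-1}\log(r/r')$. Integrate over $k$, apply the Cauchy--Schwarz inequality and \eqref{cacc}, and then use Corollary \ref{coarse}(b) on dyadic annuli:
$$\omega(r')\log\frac r{r'}\le C\omega(r)\Big(\sum_{r'/2\le|z_i|\le r}\frac{A_i}{|z_i|^2}\Big)^{1/2}\le C\omega(r)\Big(\log\frac r{r'}\Big)^{1/2}.$$
Thus $\omega(r')\le\omega(r)/2$ when $r/r'$ is a large constant. Iterating this and integrating in $t$ proves (a).

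In (b), a shortest path from $i$ to $j$ in $S_{u(t)}$ has length at most $R$ and is mapped by $J$ into $D_{R/8}$, if $C$ is large. By Lemma \ref{distance}, \eqref{CS} and \eqref{cacc}, the derivative of $d_{u(t)}(i,j)$ is bounded by $CR\osc_{D_R}f$.
\end{proof}

\section{Stereographic Projections of Inscribed Polyhedra}\label{stereo}

Now let $\Sigma$ have genus zero, and let $P,T_P,\psi,u$ satisfy \eqref{def}. In the Klein model, $P$ is an ideal polyhedron with boundary isometric to $\Sigma$. Stereographic projection from a vertex $c$ gives points $w_j\in\mathbb C$ such that $|w_i-w_j|=e^{(f_i+f_j)/2}\lambda_{ij}$ on the edges of $T_P$ not ending at $c$. Up to a constant, which reflects the scale of $w$,
\begin{equation}\label{planar}
f_j=u_j-2\log|\psi_j-\psi_c|.
\end{equation}
We put $e^{-f_c}=0$. The aim of this section is to show that Proposition \ref{holder} applies to $f$.

A \emph{chart} $(T',f,z)$ is a set of triangles of an ideal triangulation $T'$ of $\Sigma$, with numbers $f_j$ and points $z_j\in\mathbb C$ at their vertices. We require that $|z_i-z_j|=e^{(f_i+f_j)/2}\lambda_{ij}$ on edges, and that the straight triangles are nondegenerate, have disjoint interiors and satisfy the Delaunay condition.

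\begin{lemma}\label{concave}
(a) If $0\in P$, then $T_P$ is a Delaunay triangulation of $S_u$, and $S_u$ is the Euclidean surface $\partial P$. For every $c$, the function $[T_P,e^{-f}]$ is concave.

(b) In a chart, let $Q(z)=r^2-|z-p|^2$. Then $[T',e^{-f}Q(z)]$ is concave across every edge whose two triangles have their circumdisks in $\{Q>0\}$.
\end{lemma}
\begin{proof}
Map $\xi_j$ to $e^{-u_j}(1,\psi_j)\in\mathbb R^{3,1}$ and extend linearly over each triangle. This map $\Xi$ is isometric on each piece. At an edge, let $t_1,t_2$ be the unit vectors orthogonal to it which point into the two faces. The function $-\langle q,\Xi\rangle$ is concave across the edge exactly when $\langle q,t_1+t_2\rangle\ge0$. This is trivial if $t_1+t_2=0$. Otherwise, for $q$ in the cone over $P$, the component of $q$ orthogonal to the edge is a nonnegative combination of $t_1,t_2$, and the inequality holds. Taking $q=(1,0)$ and $q=2(1,\psi_c)$ proves (a).

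For (b), map $\xi_j$ to $e^{-f_j}\hat z_j$. Here $\hat z$ and $\mathbf e$ are null vectors with $-2\langle\hat z,\hat z'\rangle=|z-z'|^2$ and $-\langle\mathbf e,\hat z\rangle=1$. Take $q=r^2\mathbf e-2\hat p$. A triangle with circumcenter $o$ and circumradius $\varrho$ has inner normal $n=\varrho^2\mathbf e-2\hat o$, and $\langle q,n\rangle=2(r^2+\varrho^2-|p-o|^2)>0$. By the Delaunay condition, $t_1+t_2$ is a nonnegative combination of the two inner normals.
\end{proof}

The following Schwarz lemma allows the two triangulations to differ and needs no angle bounds; compare \cite{DW}.

\begin{lemma}\label{schwarz}
For $k=1,2$, let $(T_k,f^k,z^k)$ be charts, and put
$$Q_k(z)=r_k^2-|z-p_k|^2,\qquad v_j^k=e^{-f^k_j}Q_k(z_j^k)/r_k .$$
Let $I$ be the set of vertices of chart 2 with $v_i^2>0$. Suppose that chart 2 contains the star of every $i\in I$. Suppose also that all triangles of $T_1$ meeting these stars belong to chart 1 and have their closed circumdisks in $\{Q_1>0\}$. Then $v^2_i\le v^1_i$ for all $i\in I$.
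\end{lemma}
\begin{proof}
Suppose that the maximum of $v^2/v^1$ on $I$ exceeds $1$ and is attained at $i$. Then $v^2_j/v^2_i\le v^1_j/v^1_i$ for all $T_2$-neighbors $j$ of $i$.

In either chart, the points $\zeta_j=e^{f_i}/(z_j-z_i)$, $j\sim i$, form a convex polygon, by the Delaunay condition. Its sides have lengths $\lambda_{jm}/(\lambda_{ij}\lambda_{im})$, which are the arcs cut from a fixed horocycle at $i$. So both polygons have arclength parametrizations $\zeta^k(x)$ by the same horocycle. Direct computation gives
\begin{equation}\label{inv}
\frac{v_j}{v_i\lambda_{ij}^2}=|\zeta_j-o|^2-\frac1{(v_i)^2},\qquad\text{where } o=\frac{e^{f_i}\,\overline{(z_i-p)}}{Q(z_i)} .
\end{equation}
The point $o$ is the image of the reflection of $z_i$ in the circle $Q=0$. In chart 1 that reflection is outside all closed circumdisks at $i$, so $o^1$ is interior to the polygon $\zeta^1$.

Let $ij$ be an edge of $T_2$, crossing the horocycle at $x_j$. Then $\xi_j=\lambda_{ij}^2n(x_j)$, where $n(x)=n(0)+x\nu+x^2\xi_i$ is the parabola of null vectors with $-2\langle\xi_i,n\rangle=1$, and $\nu$ is a unit vector. Let $\Lambda$ be the linear function which agrees with $[T_1,v^1]$ on the first $T_1$-triangle met by $ij$. On the corresponding side of $\zeta^1$, the functions $\Lambda(n(x))/v^1_i$ and $|\zeta^1(x)-o^1|^2-(v_i^1)^{-2}$ are monic quadratics. They agree at both ends by \eqref{inv}, so they are equal. By Lemma \ref{concave}(b), $[T_1,v^1]$ is concave along $ij$, so $v_j^1\le\Lambda(\xi_j)$. Therefore
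$$|\zeta^2(x_j)-o^2|^2-(v^2_i)^{-2}\le\frac{v^1_j}{v^1_i\lambda_{ij}^2}\le|\zeta^1(x_j)-o^1|^2-(v_i^1)^{-2}.$$
As $v_i^2>v_i^1$, we get $|\zeta^2-o^2|<|\zeta^1-o^1|$ at all vertices of $\zeta^2$. These inequalities persist if we move $o^2$ to the nearest point of the region bounded by $\zeta^2$, and then slightly into its interior.

For a convex polygon $\zeta$ with an interior point $o$, define $y>0$ by
$$y(t)^2=\max_{x\in\mathbb R}\big(|\zeta(x)-o|^2-(t-x)^2\big).$$
The expression in brackets is concave and piecewise linear in $x$. A vertex $x_j$ attains the maximum when $t=x_j-|\zeta_j-o|\cos\beta$, where $\beta\in(0,\pi)$ is the angle between $\zeta_j-o$ and a supporting direction at $\zeta_j$. There $y=|\zeta_j-o|\sin\beta$ and $dt=y\,d\beta$. So the integral of $dt/y$ over a period is the sum of the exterior angles, which is $2\pi$. But our inequalities make $y$ everywhere strictly smaller for the second polygon than for the first. This is a contradiction.
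\end{proof}

\begin{proposition}\label{koebe}
There are absolute constants $\theta\in(0,\frac12)$, $L$ and $N_0$ with the following property. Suppose $\mesh(0)\le h$, $D_R\subset S_0$ is a flat disk with $R\ge N_0h$, and $c\notin D_R$. Then, after scaling $w$, there is $\tilde f\in\mathbb R^V$ with $|\tilde f|\le L$ such that
$$\tilde f_i=f_i,\qquad K_i(\tilde f)=0,\qquad d_{\tilde f}(i,j)=|w_i-w_j|\qquad\text{for all }i,j\in D_{\theta R}.$$
\end{proposition}
\begin{proof}
Scale so that $R=1$; then $h$ is small. Normalize $w$ so that $w_a=0$, and so that the minimum of $|w_j|$ over vertices $j\notin D_{1/2}$ is attained at a vertex $b$ with $w_b=1$. Move $P$ by a M\"obius transformation so that $\psi=w$ in $\hat{\mathbb C}$. Then $0\in P$, so $S_u=\partial P$, and $\sigma_u$ has area at most $4\pi$. Let $\Psi=\pi_u\pi_0^{-1}:S_0\to\partial P$.

\emph{Equicontinuity.} We claim that for each $\eta>0$ there is $\delta>0$ such that, if $h\le\delta$ and $|z_0|\le3/4$, the image under $\Psi$ of $\{|z-z_0|<\delta\}$ has diameter at most $2\eta$.

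Let $\Gamma_t$ be the circle $|z-z_0|=t$. By Lemma \ref{maps}, the preimage under $\pi_0$ of its interior has $\sigma_0$-area at most $Ct^2$ for $t\in[\delta,\sqrt\delta]$. The coarea formula on $\Sigma$ and the Cauchy--Schwarz inequality give
$$\int_\delta^{\sqrt\delta}\operatorname{length}(\Psi\Gamma_t)\frac{dt}t\le4\int_{\delta\le|z\circ\pi_0-z_0|\le\sqrt\delta}\frac{\rho_u\rho_0\,dA}{|z\circ\pi_0-z_0|}\le C\sqrt{\log(1/\delta)}.$$
So some $\Psi\Gamma_t$ lies in a closed ball $B\subset\mathbb R^3$ of radius $\eta'=C/\sqrt{\log(1/\delta)}$. Call its center $q$.

Two of $a,b,c$ are outside $\Gamma_t$, so one of these has its image $p'$ at distance at least $1/2$ from $q$. Suppose that a point inside $\Gamma_t$ has its image $p$ at distance at least $\eta$ from $q$. An open half-space meets $\partial P$ in a connected set. Hence two points of $\partial P$ can be joined in $\partial P\setminus B$ whenever the segment between them misses $B$. If $pp'$ meets $B$, choose $p''\in\{\psi_a,\psi_b,\psi_c\}$ at distance at least $1/2$ from the line $pp'$. Then $pp''$ and $p''p'$ miss $B$ when $\eta'/\eta$ is small. In both cases $p$ and $p'$ are joined in $\partial P\setminus\Psi\Gamma_t$, which is impossible. This proves the claim.

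\emph{The faces near $w_a$ are small.} Pass to the upper half-space model, and let $B_\tau$ be the Euclidean half-ball of radius $\tau$ about $0$. The set $\partial P\cap B_{0.9}$ is connected and contains $\Psi(a)$. For small $h$ it misses $\Psi(\partial D_{3/4})$, by equicontinuity and the choice of $b$. So it lies in $\Psi(D_{3/4})$. Every point of $S_0$ is within $h$ of a vertex, so for small $h$ the set $\partial P\cap B_{0.9}$ lies below height $0.005$. Since $P$ contains the vertical axis, it contains the part of $B_{0.9}$ above this height. Consequently each face meeting $B_{1/2}$ lies on a hemisphere of radius at most $0.01$, with $P$ outside it. The triangles of $T_P$ meeting $B_{1/2}$ thus form a chart $(T_P,f,w)$. The Delaunay triangles of $S_0$ in $D_{0.9}$ form another chart, with coordinate $z$ and factor $0$.

\emph{The factor is bounded.} Let $W=\{i:|w_i|\le0.3\}\subset D_{3/4}$. Apply Lemma \ref{schwarz} with $Q_2=0.4^2-|w|^2$ and $Q_1=1-|z|^2$. This gives $e^{-f_i}\le6$ on $W$. By equicontinuity there is an absolute $\theta_1\in(0,0.01)$ such that $\Psi(D_{2\theta_1})\subset B_{0.2}$, and such that $\Psi$ maps $\{|z-z_i|<2\theta_1\}$ into $B_{1/2}$ for each $i\in W$. Apply the lemma with $Q_2=\theta_1^2-|z-z_i|^2$ and $Q_1=1-|w|^2$. This gives $e^{-f_i}\ge\theta_1$ on $W$.

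\emph{Extension.} Put $\tilde f=f$ on $W$ and $\tilde f=0$ elsewhere, and let $\tilde T$ be a Delaunay triangulation of $S_{\tilde f}$. The functions $[T_P,e^{-f}]$ and $[\tilde T,e^{-\tilde f}]$ are concave. A point of $\pi_0^{-1}(D_{\theta_1})$ lies in a triangle of $T_P$ with vertices in $W$. By Corollary \ref{coarse}(c), it also lies in a triangle of $\tilde T$ with vertices in $W$. So at this point each of the two functions is at least the other, and they agree. Hence $w$ identifies the region $\pi_{\tilde f}\pi_0^{-1}(D_{\theta_1})$ of $S_{\tilde f}$ with a planar domain, preserving lengths. By Corollary \ref{coarse}, this region contains a ball of definite radius about $a$. For small $\theta$, the vertices of $D_\theta$ lie in the concentric ball of half that radius. The proposition follows.
\end{proof}

\section{Estimates on Triangulations}\label{est}

We return to a geodesic triangulation of $(M,g)$ with $|l|$ small. Let $\Sigma$ be the decorated surface with $\lambda$-lengths $\lambda$ on $T^0$. From now on, constants may depend on $(M,g,X,Y,Z)$.

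\subsection{Elementary estimates on geodesic triangles}

\begin{lemma}\label{basic}
(a) $S_0=(T^0,\lambda)_E$ and $\mesh(0)\le|l|$. There is a homeomorphism $M\to S_0$ fixing $V$ which multiplies distances between points of the $1$-skeleton of $T$ by $1+O(|l|^2)$, and which maps each triangle to a set of diameter at most $2|l|$.

(b) $\sum_{i\in B_g(a,r)}|K_i(0)|\le Cr^2$ for all $a\in M$ and $r\ge|l|$.

(c) If all angles of $(T,l)_S$ are at least $\epsilon$, then $|K_i(0)|\le C(\epsilon)s_i^2$.
\end{lemma}
\begin{proof}
Since $X,Y,Z\in V$, each face of $T$ is the small convex triangle bounded by its sides. Consider one with sides $a,b,c$ and semiperimeter $p$. Let $\alpha_k$ be the angle opposite $a$ in the model triangle of constant curvature $k$, and put $\sn x=\sin(\sqrt kx)/\sqrt k$. Then
$$\tan^2\frac{\alpha_k}2=\frac{\sn(p-b)\sn(p-c)}{\sn(p)\sn(p-a)}.$$
The function $\log(\sn x/x)$ is smooth and even, and $p-a=-(p-b-c)$. So the logarithm of the right side differs from its Euclidean value by a second difference with steps $b$ and $c$. Hence, uniformly in the shape of the triangle,
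\begin{equation}\label{legendre}
\alpha_k-\alpha_0=\big(k/6+O(|l|^2)\big)\,bc\sin\alpha_0 .
\end{equation}
Points at distances $x,y$ from the vertex along the two sides are at distance $d$, where
$$\sn^2(d/2)=\sn^2((x-y)/2)+\sn x\,\sn y\,\sin^2(\alpha_k/2).$$
So $d$ depends on $k$ only through a factor $1+O(|l|^2)$.

If the curvature of $g$ lies in $[-k,k]$, the comparison theorems place the Riemannian angles, and the distances between boundary points, between their values in the models of curvature $\pm k$. Thus these distances agree with those of the spherical triangle up to a factor $1+O(|l|^2)$, and the angles agree up to $O(bc\sin\alpha_0)$. If $a$ is the shortest side, the Riemannian triangle contains the sector of radius $\max(b,c)/2$ at the opposite vertex. So the model area is at most $C$ times the Riemannian area.

Map $M$ to $(T,l)_S$ triangle by triangle, isometrically on edges. Cutting shortest paths at the edges gives the distance estimate for this map. Every point of $(T,l)_S$ is within $|l|$ of $V$, so the triangles of $T^0$ have circumradius at most $|l|$. The central projections of these triangles onto their chordal triangles are therefore $(1+O(|l|^2))$-bi-Lipschitz, and they agree along edges.

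In a chordal triangle, let $\beta$ be the signed angle at an endpoint between a side of length $\lambda$ and the direction to the circumcenter. The corresponding spherical angle $\hat\beta$ satisfies $\sin\hat\beta=\sin\beta/\sqrt{1-\lambda^2/4}$, that is,
$$\hat\beta=\int_0^\beta\frac{d\theta}{\sqrt{1-R(\theta)^2}},\qquad R(\theta)=\frac{\lambda}{2\cos\theta}.$$
So the Delaunay conditions $\beta+\beta'\ge0$ and $\hat\beta+\hat\beta'\ge0$ at an edge are equivalent. This proves (a).

Let $K_i^S$ be the curvature of $(T,l)_S$ at $i$. Since $R(\theta)$ is the radial function of the Voronoi cell, summing over the edges at $i$ gives
\begin{equation}\label{KS}
0\le K_i(0)-K_i^S\le2A_i(0).
\end{equation}
By \eqref{legendre}, $|K_i^S|$ is at most $C$ times the Riemannian area of the star of $i$ in $T$. The Voronoi cells of the vertices in $B_g(a,r)$ are covered by the images of triangles in $B_g(a,Cr)$. This gives (b).

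In (c) the degree of $i$ is bounded, and the edges at $i$ and the distance from $i$ to its link are all comparable to $s_i$. Each direction at $i$ makes an angle at most $\pi/2-\epsilon/4$ with an edge of $T$. So an empty disk with $i$ on its boundary has radius at most $C(\epsilon)s_i$. Thus $|K_i^S|$ and $A_i(0)$ are at most $C(\epsilon)s_i^2$.
\end{proof}

\subsection{Local flattening}
Let $h$ be a fixed multiple of $|l|$ such that $h\ge2|l|$ and $\phi(V)$ is $h$-dense in $\mathbb S^2$. Let $N\ge100$ and $r=Nh$. A subscript $N$ marks constants which may depend on $N$.

\begin{proposition}\label{flatten}
If $h$ is small in terms of $N$, then for each $a\in V$ there is a unique $\varphi^a\in\mathbb R^V$ which vanishes off $B_0(a,r)$ and satisfies $K_i(\varphi^a)=0$ for $i\in B_0(a,r)$. Moreover:
\begin{enumerate}
\item[(a)] $\mesh(\varphi^a)\le2h$, $|d_{\varphi^a}-d_0|\le C_Nh^3$ on $V\times V$, and the ball of radius $r/2$ about $a$ in $S_{\varphi^a}$ is a flat disk;
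\item[(b)] $|\varphi^a_i-\varphi^i_i|\le C_Nh^2$ if $d_0(a,i)\le r/2$;
\item[(c)] $|\varphi^a_i|\le C_Nh^2\log(2h/s_i)$ for all $i$;
\item[(d)] $|\varphi^a|\le C_{N}(\epsilon)h^2$, if the angles of $(T,l)_S$ are at least $\epsilon$ and $h$ is also small in terms of $\epsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A=V\cap B_0(a,r)$, and let $A'\subset A$ be any subset, possibly empty. We construct a flow $u(t)$ from $u(0)=0$ in two stages. For $t\in[0,1]$, we keep $u=0$ off $A'$ and bring $K|_{A'}$ linearly to zero. For $t\in[1,2]$, we do the same with $A$. Write $S_t,d_t,B_t$ for the objects at time $t$, and $f=\dot u$.

By Lemma \ref{basic}, there is a Jordan domain $U\supset B_0(a,4r)$ with $\sum_U|K_i(0)|\le\kappa$, where $\kappa=Cr^2$ is small. By the maximum principle, the sum of $|\Delta f|$ off the active set is at most its sum on the active set. So $\sum_U|K_i|\le\kappa$ at all times, and the sum of $|\Delta f|$ on the active set is at most $\kappa$. We work on the maximal interval on which the flow exists and
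\begin{equation}\label{boot}
\mesh(u(t))\le2h,\qquad|d_t-d_0|\le h\ \text{ on }V\times V.
\end{equation}

\emph{Geometry along the flow.} A face of $S_0$ which meets $\partial B_0(a,3r)$ has no vertex in $A$. It remains a face until a vertex of $A$ reaches its support plane. At that moment this vertex would be within $2h$ of the vertices of the face, contrary to \eqref{boot}. So these faces persist, and $B_t(a,2r)$ lies in the Jordan domain $U_t=\pi_{u(t)}\pi_0^{-1}(U)$. The total absolute curvature of $U_t$ is at most $\kappa$. This has three consequences.

First, $U_t$ contains no simple geodesic loop, by the Gauss--Bonnet formula.

Second, the last straight piece of a shortest path from $a$ starts either at $a$, or at a vertex $i$ of negative curvature within a sector of angle $|K_i|$. So
\begin{equation}\label{ball}
\Area B_t(a,\tau)\le4\tau^2\qquad\text{for }\tau\le2r.
\end{equation}

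Third, Alexandrov's inequality \cite[\S2.2]{BZ} says that a disk whose positive curvature is at most $\kappa<2\pi$ satisfies $2(2\pi-\kappa)\Area\le\Per^2$. After filling holes, we get for regions $E\Subset U_t$ that
\begin{equation}\label{iso}
\Area E\le(\Per E)^2,\qquad\text{and}\quad\diam E\le C\Per E\ \text{ if $E$ is connected.}
\end{equation}
For the second inequality, apply the first to the inner parallel sets of the filled region. The square root of their area decreases at rate at least $1/2$, so the inradius is at most $2\Per E$.

\emph{Level sets of $f$.} For $k\ge0$, the set $\{f>k\}$ lies in $B_t(a,2r)$. Let $\mathsf a(k)$ be its area, and let $\nu(k)\le\kappa$ be the sum of $|\Delta f|$ over its vertices. For $F=\min((f-k)_+,\tau)$ we have $\mathcal E(F)\le-\sum F_i(\Delta f)_i\le\tau\nu(k)$. By \eqref{iso} and \eqref{CS},
\begin{equation}\label{level}
\tau\sqrt{\mathsf a(k+\tau)}\le\int_k^{k+\tau}\Per\{f>k'\}\,dk'\le2\sqrt{\tau\,\nu(k)\,\mathsf a(k)} .
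\end{equation}
Take $\tau=16\kappa$. Then $\mathsf a(n\tau)\le16r^24^{-n}$, and the integral over $[n\tau,(n+1)\tau]$ is at most $32\kappa r2^{-n}$. The same holds for $-f$. Hence $\|f\|\le C\kappa r$. By \eqref{iso}, if $\{f\ge k\}$ or $\{f\le-k\}$ contains a connected union of cells of diameter at least $D$, then
\begin{equation}\label{point}
k\le C\kappa\log(2+r/D).
\end{equation}

\emph{Closing the estimates.} A shortest path $\gamma$ meets each set $E$ in length at most $\diam E$. Applying \eqref{iso} to the components of the level sets gives $\int_\gamma|f|\le C\|f\|$. So $|d_t-d_0|\le C\kappa r$ by Lemma \ref{distance}.

Next, $\mesh(u(t))=\max\rho_{u(t)}$. When this is at least $h$, the cells containing a maximum point have diameter at least $h$. By \eqref{point}, the upper derivative of $\log\mesh(u(t))$ is then at most $C_N\kappa$. So both inequalities in \eqref{boot} stay strict.

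For $i\in A$, let $s_i(t)$ be the least $\lambda$-length, for the decoration $u(t)$, of an arc at $i$. The midpoint of an arc $ij$, where the two cusps give the same value $\lambda_{ij}/2$, is not interior to $\Omega_i$. On the other hand, $\rho_{u(t)}\ge s_i(t)/2$ on the boundary of $\Omega_i$. Thus the cell of $i$ contains the ball of radius $s_i(t)/2$ about $i$, the midpoint of a minimizing arc $ij$ lies in $\Omega_i\cap\Omega_j$, and some minimizing arc is a Delaunay edge. That edge is not a loop, so $s_i(0)\ge s_i/2$. Apply \eqref{point} to the cells of $i$ and $j$. For almost every $t$,
$$|f_i|+\Big|\frac d{dt}\log s_i(t)\Big|\le C\kappa\log\Big(2+\frac r{s_i(t)}\Big).$$
By Gronwall's inequality, $u_i(t)$ satisfies the bound in (c) at all times. So the flow exists on $[0,2]$, and $\varphi^a=u(2)$ satisfies (c).

The ball $B_2(a,r/2)$ contains no cone points and no simple geodesic loop, so the exponential map at $a$ identifies it with a Euclidean disk. This completes (a).

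For (b), take $A'=V\cap B_0(i,r/2)$. In the second stage $f$ is harmonic on $A'$. So each of $\{f\ge f_i\}$ and $\{f\le f_i\}$ contains a chain of cells from $i$ to $V\setminus A'$. By \eqref{point}, $|f_i|\le C\kappa$, and hence $|\varphi^a_i-u_i(1)|\le C\kappa$. The vector $u(1)$ depends only on $A'$, and the same argument applies with $i$ in place of $a$.

For (d), take $A'=\emptyset$. As long as $|u|\le1$, we have $s_i(t)\ge s_i/(2e)$, so Lemma \ref{basic}(c) gives $\nu(k)\le C_1\mathsf a(k)$ with $C_1=C_1(\epsilon)$. Use \eqref{level} with the successive steps $\tau_n=16C_1\mathsf a(0)4^{-n}$. After $n$ steps the area is at most $4^{-n}\mathsf a(0)$. So $f\le\sum\tau_n\le C(\epsilon)r^2$, and likewise for $-f$.
\end{proof}

\subsection{Patching M\"obius transformations}

\begin{lemma}\label{patch}
There are absolute constants $\mu_0,C>0$ with the following property. Let $h,\mu\le\mu_0$, let $(\phi_i)$ be a finite $h$-dense family in $\mathbb S^2$, and let $\psi_i\in\mathbb S^2$. Suppose that for each $a$ there is a M\"obius or anti-M\"obius map $G_a$ with
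$$|G_a(\psi_i)-\phi_i|\le\mu h\qquad\text{whenever }|\phi_i-\phi_a|\le100h.$$
Then the following holds, possibly after conjugating all $\psi_i$. If four of the $\phi_i$ are pairwise at least $h$ apart and have cross-ratio $\chi$, the cross-ratio $\chi'$ of the corresponding $\psi_i$ is within chordal distance $C\mu$ of $\chi$, and
$$\big|\log|\chi'/\chi|\big|\le C\mu\big(1+\big|\log|\chi|\big|\big).$$
\end{lemma}
\begin{proof}
Call a map defined near $\phi_a$ \emph{good} if, in the stereographic coordinate centered at $\phi_a$, it differs from the identity by a $C\mu$-Lipschitz map bounded by $C\mu h$. If $|\phi_a-\phi_b|\le20h$, then $G_aG_b^{-1}$ moves a $2h$-dense subset of the $70h$-ball about $\phi_a$ by at most $2\mu h$. Consider three of these points near the vertices of a large equilateral triangle, and a fourth near its center. They show that $G_aG_b^{-1}$ preserves orientation and is good on the $50h$-ball. So we may assume that all $G_a$ preserve orientation.

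Extend the four points to a maximal $h$-separated subfamily. Its Delaunay triangulation has edges in $[h,4h]$ and angles bounded below. Put $F(\phi_i)=\psi_i$ at its vertices. On each edge, choose an endpoint $a$ and interpolate $G_aF-\mathrm{id}$ linearly. For a triangle with a vertex $a$, the map $G_aF$ is then good on the boundary. By Lipschitz extension we can define $F$ inside so that $G_aF$ is good on the triangle. Near any point, some $G_aF$ is therefore $(1+C\mu)$-bi-Lipschitz. So $F$ is a local homeomorphism of $\mathbb S^2$, hence a homeomorphism, and it is $(1+C\mu)$-quasiconformal.

By Teichm\"uller's theorem \cite[Chapter III]{A1}, a $K$-quasiconformal map changes a cross-ratio by at most $\log K$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$. The density of that metric is at least a constant times $1/(|\chi|(1+|\log|\chi||))$ \cite[Chapter 1]{A2}. Both conclusions follow.
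\end{proof}

\section{Proof of the Main Theorem \ref{main}}\label{proof}

We will choose $N$ large, and then $h$ small in terms of $N$. Constants without the subscript $N$, including those implied by $O(\cdot)$, do not depend on $N$. Write $\phi_i=\phi(i)$ and $\bar u_i=\bar u(i)$, and put
$$v_i=u_i-\bar u_i-\varphi^i_i,\qquad H(i,j)=\log\frac{|\psi_i-\psi_j|}{|\phi_i-\phi_j|}-\frac{v_i+v_j}2 .$$
The proof has three steps:
\begin{enumerate}
\item[(a)] show that $\psi$ is locally M\"obius up to a small error $\mu$;
\item[(b)] estimate $H$ at all scales, and deduce that $\mu=O(h^2)$;
\item[(c)] use the normalization to estimate $\psi$ and $v$.
\end{enumerate}

\subsection{Step 1: The local estimates}
Fix $a\in V$, and regard $\bar u$ as a function on $\mathbb S^2$. At $\phi_a$, the gradient of $2\log|\cdot-q|$ points away from $q$ and has length $\cot(d/2)$, where $d$ is the spherical distance to $q$. So it equals $\nabla\bar u(\phi_a)$ for some $q$ with $d\ge1/C$. Choose a vertex $c$ with $|\phi_c-q|\le h$. Then for some constant $b>0$,
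\begin{equation}\label{pole}
2\log|\cdot-\phi_c|-\bar u=\log b+O_N(h^2)\qquad\text{on }\phi(B_g(a,10r)).
\end{equation}
Project from $\phi_c$ and from $\psi_c$ to get planar points $x_i$ and $w_i$ with
$$|x_i-x_j|=\frac{b\,|\phi_i-\phi_j|}{|\phi_i-\phi_c||\phi_j-\phi_c|},\qquad|w_i-w_j|=\frac{|\psi_i-\psi_j|}{|\psi_i-\psi_c||\psi_j-\psi_c|}.$$
By \eqref{pole}, $g=(1+O_N(h^2))|dx|^2$ on $B_g(a,10r)$.

Take $\varphi^a$ as the reference decoration in Sections \ref{calc} and \ref{stereo}. Let $D_R$, with $R=r/2$, be the flat disk from Proposition \ref{flatten}. The factor \eqref{planar} becomes $f^a_i=u_i-\varphi^a_i-2\log|\psi_i-\psi_c|$. For distinct $i,j\in D_{\theta R}$, Lemma \ref{basic}(a), Proposition \ref{flatten}(a),(b) and \eqref{pole} give
\begin{align}
|x_i-x_j|&=d_{\varphi^a}(i,j)+O_N(h^3),\label{e1}\\
H(i,j)&=\log\frac{|w_i-w_j|}{|x_i-x_j|}-\frac{f_i^a+f_j^a}2+O_N(h^2),\label{e2}\\
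f^a_i-f^a_j&=-2\big(H(i,c)-H(j,c)\big)+O_N(h^2).\label{e3}
\end{align}

Let $\omega_a(\tau)=\osc_{D_\tau}f^a$. By Proposition \ref{koebe}, $\omega_a(\theta R)\le2L$, and Proposition \ref{holder} applies on $D_{\theta R}$ with absolute constants. Fix $C_0$, independent of $N$, so large that part (b) of that proposition for the disk $D_{C_0h}$ covers all vertices $i$ with $|\phi_i-\phi_a|\le100h$. Take $N$ so large that $C_0h\le\theta R$, and put
$$m=\max_{a\in V}\omega_a(C_0h),\qquad\mu=m+C_Nh^2,$$
where $C_N$ dominates the constants in \eqref{e1}--\eqref{e3}. By Proposition \ref{holder}(a),
\begin{equation}\label{decay}
m\le CN^{-\alpha}\max_a\omega_a(\theta R)\le CN^{-\alpha}.
\end{equation}
So $\mu$ is as small as we wish when $N$ is large and $h$ is small.

By Proposition \ref{holder}(b) and \eqref{e1},
\begin{equation}\label{similar}
e^{-f^a_a}|w_i-w_j|=|x_i-x_j|+O(\mu h)
\end{equation}
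when $\phi_i,\phi_j$ are within $100h$ of $\phi_a$. These points $x_i$ form a set of diameter $O(h)$ which contains a triangle with all altitudes at least $h/C$. The position of a point is a linear function of its squared distances to the vertices of that triangle. So \eqref{similar} gives a similarity of the plane, possibly reversing orientation, which takes each of these $w_i$ to within $O(\mu h)$ of $x_i$. Thus Lemma \ref{patch} applies, with $C\mu$ in place of $\mu$. Also, by \eqref{e2} and \eqref{similar},
\begin{equation}\label{near}
H(i,j)=O(\mu)\qquad\text{if }h\le|\phi_i-\phi_j|\le100h.
\end{equation}

\subsection{Step 2: The improvement of the error}
For four vertices whose images under $\phi$ are pairwise at least $h$ apart, Lemma \ref{patch} gives
\begin{multline}\label{cross}
|H(i,j)+H(i',j')-H(i,i')-H(j,j')|\\
\le C\mu\Big(1+\Big|\log\frac{|\phi_i-\phi_j||\phi_{i'}-\phi_{j'}|}{|\phi_i-\phi_{i'}||\phi_j-\phi_{j'}|}\Big|\Big),
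\end{multline}
because the terms in $v$ cancel. We claim that
\begin{equation}\label{far}
|H(i,j)|\le C\mu\log\frac{2|\phi_i-\phi_j|}h\qquad\text{if }|\phi_i-\phi_j|\ge h .
\end{equation}
By \eqref{near}, we may assume that $|\phi_i-\phi_j|\ge100h$. Choose vertices $i_0=i,i_1,i_2$ whose images have pairwise distances in $[h,10h]$, and likewise $j_0=j,j_1,j_2$. By \eqref{near} and \eqref{cross}, each of the three sums $H(i_k,j_k)+H(i_{k'},j_{k'})$ with $k\ne k'$ obeys the bound \eqref{far}. Solving for $H(i_0,j_0)$ proves the claim.

Now fix $a$ and its pole $c$, and let $i,j\in D_{\theta R}$ with $|\phi_i-\phi_j|\ge h$. Choose a vertex $k$ whose image is at distance between $h$ and $CNh$ from both $\phi_i$ and $\phi_j$. By \eqref{cross} and \eqref{far},
$$H(i,c)-H(j,c)=H(i,k)-H(j,k)+O(\mu\log N)=O(\mu\log N).$$
Two closer vertices can both be compared with a third one. So \eqref{e3} gives $\omega_a(\theta R)\le C\mu\log N$, and by \eqref{decay}
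$$m\le CN^{-\alpha}(\log N)\,(m+C_Nh^2).$$
Fix $N$ so large that also $CN^{-\alpha}\log N\le1/2$. Then $\mu=O(h^2)$.

\subsection{Step 3: The normalization}
Both $\phi$ and $\psi$ send $Z,Y,X$ to $0,1,\infty$. If $\phi_i$ is at least $h$ from these three points, Lemma \ref{patch} applied to $X,Y,Z,i$ gives $|\psi_i-\phi_i|=O(h^2)$. For the remaining $i$, replace $X,Y,Z$ by three vertices whose images are near $-1$, $\mathbf i$, $-\mathbf i$, for which the estimate is already known. This proves (a).

Given $i$, choose $j,k$ so that $\phi_i,\phi_j,\phi_k$ are pairwise at least $1$ apart. By (a) and \eqref{far}, the sums $v_i+v_j$, $v_j+v_k$ and $v_k+v_i$ are all $O(h^2\log(1/h))$. Therefore
\begin{equation}\label{final}
u_i-\bar u_i=\varphi_i^i+O\big(h^2\log(1/h)\big).
\end{equation}
Since $s_i\le|l|$ and $h$ is a fixed multiple of $|l|$, parts (b) and (c) follow from Proposition \ref{flatten}(c) and (d). \qed

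\section{Proof of Theorem \ref{sharp}}\label{examples}

We write $A\asymp B$ when $A/B$ lies between two positive constants. We will use that the Dirichlet Green function of a graph Laplacian satisfies
\begin{equation}\label{green}
G(p,p)\ge\chi_p^2/\mathcal E(\chi)
\end{equation}
for every nonzero $\chi$ which vanishes off the domain.

\subsection{Regular triangulations}
Let $M=\hat{\mathbb C}$, with a conformal metric $g$ which equals $|dx|^2$ on $|x|\le1/2$. Let $Z,Y,X$ be $0,1,\infty$, so that $\phi$ is the identity. Inscribe a regular icosahedron in $\mathbb S^2$ so that $Z$ and $X$ are vertices and $Y$ is the radial projection of the midpoint of an edge. On each face, the singular values of the differential of the radial projection have ratio at least $0.79$. So the differential takes equilateral triangles to triangles with angles less than $73^\circ$.

On the five faces at $Z$, use a radial cutoff to replace the projection near $Z$ by its linear part in the coordinate $x$. This change can be made arbitrarily small in $C^1$. Divide each face into $n^2$ equilateral triangles, with $n$ even, and join the images of adjacent vertices by geodesics. For large $n$ we obtain a uniformly acute, and hence $\epsilon$-regular, geodesic triangulation $T$ with all edges $\asymp h\asymp1/n$.

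A regular pentagon $\Pi$ of size $\asymp1$ about $Z$ consists of five lattice sectors. They are tiled by congruent isosceles triangles with legs $b$ and base $b'=2b\sin(\pi/5)>b$. In $S_0$ these triangles are still congruent, and their apex angle $\beta$ satisfies
$$\sin\frac\beta2=\frac{\sin(b'/2)}{2\sin(b/2)}=\sin\frac\pi5\,\Big(1-\frac{b'^2-b^2}{24}+O(h^4)\Big).$$
So $K_Z(0)=2\pi-5\beta\asymp h^2$, while $K_i(0)=0$ at all other interior vertices of $\Pi$.

Choose $\psi$ as in Theorem \ref{main}(a); the other choice has error $\asymp1$. By Theorem \ref{main}(c), the lengths $e^{(u_i+u_j)/2}\lambda_{ij}$ make $T$ acute. So $T_P=T$ by Lemma \ref{concave}(a). Let $w_i\in\mathbb C$ be the coordinate of $\psi_i$. On $\Pi$ the planar factor is
$$f_i=u_i+\log\frac{1+|w_i|^2}2=u_i-\bar u_i+O(h^2)=O\big(h^2\log(1/h)\big).$$
Extend $f$ by zero, and let $\bar\Delta=\int_0^1\Delta_{tf}\,dt$. This is a Laplacian on $T$ with weights $\asymp1$, and $\bar\Delta f=K(0)$ at the interior vertices of $\Pi$. The test function $\log^+(c/(|x|+h))$ in \eqref{green} gives $G(Z,Z)\ge c\log(1/h)$. Since $f+K_Z(0)G(Z,\cdot)$ is harmonic, the maximum principle gives
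$$2\max_\Pi|f|\ge K_Z(0)G(Z,Z)\ge ch^2\log(1/h).$$
This is the lower bound for $u$.

For the map, take a lattice triangle $Q$ of size $\asymp1$ in one sector, at distance $\asymp1$ from $Z$ and $\partial\Pi$. Let $\zeta$ be the flat coordinate of $S_0$ on that sector, and extend $w$ and $x$ linearly over each triangle. Then $x$ is an affine function of $\zeta$ with $|\partial x/\partial\bar\zeta|\asymp h^2$. On each triangle, $|\partial w/\partial\bar\zeta|\le C\max|f_i-f_j|$. As in \eqref{cacc}, the sum of $(f_i-f_j)^2$ over the edges of $Q$ is at most $C|f|^2$. So $\int_Q|\partial w/\partial\bar\zeta|\le Ch|f|=o(h^2)$. By Stokes' theorem,
$$\Big|\oint_{\partial Q}(w-x)\,d\zeta\Big|\asymp h^2 .$$
Hence $\max_Q|w_i-x_i|\ge ch^2$, which proves part (a).

\subsection{Triangulations with short edges}
Let $n$ be a large absolute constant, to be chosen below, and put $\beta=2\pi/n$. On the sphere of radius $1/2$, take a geodesic triangulation whose edges and nearest neighbor distances are all $\asymp\ell$, and in which the star of a vertex $p$ consists of $n$ congruent isosceles triangles with legs $\ell$. The Delaunay triangulation of a suitable net will do.

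Leave one of these $n$ triangles unchanged. In each other triangle $pbb'$, insert the points $q_k$ on the bisector at the distances $s(1+\beta)^k\le\ell/2$ from $p$, for $k\ge0$. Join each $q_k$ to $b$, to $b'$ and to the preceding point of the bisector. Then $s_p=s$, and $s_i\ge cs$ for all $i$. Since $g$ has curvature $4>1$, \eqref{legendre} and \eqref{KS} give $K_i(0)\ge0$ for all $i$. The undivided triangle gives $K_p(0)\ge c\ell^2$.

With an absolute constant $C$,
\begin{equation}\label{dense}
d_0(q,V)\le C\big(\beta\,d_0(p,q)+s\big)\qquad\text{for }q\in B_0(p,\ell/4).
\end{equation}
On the $1$-skeleton this follows from the construction and Lemma \ref{basic}(a). It extends to the triangles meeting the ball, because each of them has a side of length $s$, or a side at most $C\beta$ times its distance from $p$, or an angle at most $\beta$ at $p$.

Consider the flow of Proposition \ref{flatten} with $a=p$ and $A'=\emptyset$. If $\ell^2\log(1/s)$ is at most a small constant, then $|u(t)|\le1$ throughout. For $q\in S_t$ put $q'=\iota_0^{-1}\iota_{u(t)}(q)$. By Lemma \ref{maps},
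$$d_t(q,V)\le e\,d_0(q',V),\qquad d_0(p,q')\le5e\,d_t(p,q).$$
So by \eqref{dense} we can fix $n$ so that $d_t(q,V)\le\frac1{10}d_t(p,q)+Cs$ on $B_t(p,\ell/60)$. The function $d_t(p,\cdot)+s$ then varies by a bounded factor on the cell of each vertex in $B_t(p,\ell/100)$. By \eqref{ball}, the test function
$$\chi_i=\log^+\frac{\ell}{100\,(d_t(p,i)+s)}$$
has energy at most $C\log(\ell/s)$. Since $\Delta\dot u=K(0)\ge0$ on $A$ during the second stage, \eqref{green} gives $-\dot u_p\ge c\ell^2\log(\ell/s)$. Hence $|\varphi^p_p|\ge c\ell^2\log(\ell/s)$. If $s\le\ell^C$ with $C$ large, this dominates the error term in \eqref{final}, and part (b) follows. \qed

\begin{thebibliography}{99}
\bibitem{Luo} F. Luo, Combinatorial Yamabe flow on surfaces, \emph{Commun. Contemp. Math.} 6 (2004), 765--780.
\bibitem{BPS} A. Bobenko, U. Pinkall and B. Springborn, Discrete conformal maps and ideal hyperbolic polyhedra, \emph{Geom. Topol.} 19 (2015), 2155--2215.
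\bibitem{GLW} D. Gu, F. Luo and T. Wu, Convergence of discrete conformal geometry and computation of uniformization maps, \emph{Asian J. Math.} 23 (2019), 21--34.
\bibitem{WZ} T. Wu and X. Zhu, The convergence of discrete uniformizations for closed surfaces, arXiv:2008.06744.
\bibitem{LWZ} Y. Luo, T. Wu and X. Zhu, The convergence of discrete uniformizations for genus zero surfaces, arXiv:2110.08208.
\bibitem{Bu} U. B\"ucking, Approximation of conformal mappings using conformally equivalent triangular lattices, arXiv:1507.06449.
\bibitem{LSW} F. Luo, J. Sun and T. Wu, Discrete conformal geometry of polyhedral surfaces and its convergence, \emph{Geom. Topol.} 26 (2022), 937--987.
\bibitem{LL} A. Lin and C. Liu, Uniform convergence of canonical discrete uniformization on equilateral approximations, arXiv:2610.26798.
\bibitem{GLSW} X. Gu, F. Luo, J. Sun and T. Wu, A discrete uniformization theorem for polyhedral surfaces, \emph{J. Differential Geom.} 109 (2018), 223--256.
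\bibitem{Sp} B. Springborn, Ideal hyperbolic polyhedra and discrete uniformization, \emph{Discrete Comput. Geom.} 64 (2020), 63--108.
\bibitem{IPW} I. Izmestiev, R. Prosanov and T. Wu, Prescribed curvature problem for discrete conformality on convex spherical cone-metrics, \emph{Adv. Math.} 437 (2024), 109439.
\bibitem{LLRZ} F. Luo, Y. Luo, Z. Rao and X. Zhao, Discrete uniformization of polyhedral surfaces, arXiv:2608.22491.
\bibitem{Pe} R. Penner, The decorated Teichm\"uller space of punctured surfaces, \emph{Comm. Math. Phys.} 113 (1987), 299--339.
\bibitem{Ri} I. Rivin, Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, in \emph{Analysis, Algebra, and Computers in Mathematical Research}, Dekker, 1994, 275--291.
\bibitem{He} Z.-X. He, Rigidity of infinite disk patterns, \emph{Ann. of Math.} 149 (1999), 1--33.
\bibitem{DW} S. Dai and T. Wu, Rigidity of the Delaunay triangulations of the plane, arXiv:2305.02609.
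\bibitem{GJN} O. Gurel-Gurevich, D. Jerison and A. Nachmias, The Dirichlet problem for orthodiagonal maps, \emph{Adv. Math.} 374 (2020), 107379.
\bibitem{Ha} R. Haverkamp, Eine Aussage zur $L_\infty$-Stabilit\"at und zur genauen Konvergenzordnung der $H_0^1$-Projektionen, \emph{Numer. Math.} 44 (1984), 393--405.
\bibitem{EP} D. Epstein and R. Penner, Euclidean decompositions of noncompact hyperbolic manifolds, \emph{J. Differential Geom.} 27 (1988), 67--80.
\bibitem{Ak} H. Akiyoshi, Finiteness of polyhedral decompositions of cusped hyperbolic manifolds obtained by the Epstein--Penner's method, \emph{Proc. Amer. Math. Soc.} 129 (2001), 2431--2439.
\bibitem{BZ} Yu. Burago and V. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.
\bibitem{A1} L. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, second edition, Amer. Math. Soc., 2006.
\bibitem{A2} L. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, 1973.
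\end{thebibliography}

\end{document}
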